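\documentclass[a4paper,runningheads]{llncs}
\usepackage{amsmath,amssymb,cite,times}
\renewenvironment{proof}{{\em Proof.\ }}{\hspace*{\fill}$\Box$\par\vspace{2mm}}
\newcommand{\Sefe}{\textsc{Sefe}}
\newcommand{\seg}[1]{\overline{#1}}

\begin{document}
\title{Tight Bounds on Bends and Crossings\\ in Simultaneous Embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Two planar graphs $R$ and $B$ have a \emph{simultaneous embedding with fixed edges} (\Sefe) if they have plane drawings that agree on everything they share. Frati, Hoffmann, and Kusters proved that six bends per edge and sixteen crossings per edge pair are then enough; the known lower bounds were one and two. We determine the exact bounds. One can always achieve $r$ bends per edge of $R$, $b$ bends per edge of $B$, and $c$ crossings per edge pair if and only if $\min\{r,b\}\ge3$, $\max\{r,b\}\ge5$, and $c\ge16$. If $B$ is a tree, then $r=3$, $b=1$, and $c=8$ suffice. We also show that a simultaneous embedding without fixed edges may need two bends on some edge, which matches the known upper bound.
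\end{abstract}

\section{Introduction}

Take two planar graphs $R$ and $B$. Their \emph{common graph} $C$ consists of the vertices and edges they share, and everything else is \emph{exclusive}. We call the edges of $C$ \emph{black}, the exclusive edges of $R$ \emph{red}, and those of $B$ \emph{blue}. Plane drawings of $R$ and $B$ form a \emph{simultaneous embedding} if they put each common vertex at the same point. They form a \emph{simultaneous embedding with fixed edges} (\Sefe) if they also use the same curve for each black edge. In a \Sefe, every crossing is between a red and a blue edge.

The subject goes back to Brass et al.~\cite{brass}; see~\cite{survey} for a survey. Straight-line edges do not always suffice~\cite{brass,fkk}, so one asks for polygonal edges with few bends. Without fixed edges, Erten and Kobourov~\cite{ek} achieved three bends per edge, and Di Giacomo and Liotta~\cite{dl} and Kammer~\cite{kammer} achieved two. Whether one bend is enough is listed as open in~\cite{fhk}. With fixed edges, a drawing need not exist at all. J\"unger and Schulz~\cite{js} characterized the pairs that have one, and Fink, Pfretzschner, and Rutter~\cite{fpr} recently gave a cubic-time test.

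We study how simple a \Sefe\ can be made when it exists. If $C$ is connected, one crossing per edge pair is enough~\cite{hjl}. For arbitrary $C$, Grilli et al.~\cite{ghkr} obtained nine bends per edge. Chan et al.~\cite{chan} obtained twenty-four crossings per edge pair, and asked whether more than two crossings can ever be forced. To our knowledge the best bounds so far are those of Frati, Hoffmann, and Kusters~\cite{fhk}: six bends and sixteen crossings, against lower bounds of one and two. When $B$ is a tree, they obtain six bends per red edge, one bend per blue edge, and eight crossings.

\subsubsection{Contribution.} We close the gaps for pairs of planar graphs.
\begin{enumerate}
\item If $R$ and $B$ have a \Sefe, then they have one with straight black edges, at most three bends per red edge, at most five bends per blue edge, and at most sixteen crossings per edge pair.
\item If $B$ is a tree, then three bends per red edge, one bend per blue edge, and eight crossings per edge pair suffice.
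\item All three numbers in the first result are optimal, even if black edges may bend. Sixteen crossings can be forced, which answers the question of Chan et al. Five bends can be forced. Two bends per edge in one graph are not enough, whatever constant is allowed in the other.
\item There are two planar graphs without common edges that have no simultaneous embedding with one bend per edge.
\end{enumerate}

Our algorithms follow the scheme of~\cite{fhk}: contract the components of $C$, draw the contracted graphs, and expand. Antennas, spines that run around a spanning tree, and ports on a parabola also appear there. Giving each graph its own coordinate axis comes from~\cite{brass,ek}, and crossing the spine without a bend comes from Kaufmann and Wiese~\cite{kw}. What is new is an expansion that needs antennas in only one of the graphs. The lower bounds combine Ramsey's theorem with the crossing parity of $K_{3,3}$. Ramsey arguments were used earlier by Eppstein~\cite{epp} for straight-line drawings on several layers.

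Section~\ref{se:prel} collects our tools. Sections~\ref{se:planar} and~\ref{se:tree} contain the algorithms, Sections~\ref{se:lower} and~\ref{se:free} contain the lower bounds, and Section~\ref{se:concl} lists open problems.

\section{Preliminaries}\label{se:prel}

All curves are polygonal, which is no restriction when counting crossings. We count crossings in \emph{general position}: a red and a blue edge meet only in common endvertices and in proper crossings between interiors of segments. A small perturbation achieves this without adding bends. A direction $(\xi,\eta)$ is \emph{steep} if $|\eta|>2|\xi|$, and \emph{flat} if $|\xi|>2|\eta|$. We use four classical theorems.

\begin{itemize}
\item \textsc{Whitney} (see~\cite{mt}): A $3$-connected planar graph has only one drawing on the sphere without crossings, up to homeomorphism.
\item \textsc{Tutte}~\cite{tutte,ggt}: Give positive weights $w_e$ to the edges of a $3$-connected plane graph and fix its outer cycle as a strictly-convex polygon. The placement of the other vertices that minimizes $\sum_e w_e\,\mathrm{length}(e)^2$ is a straight-line plane drawing in which all bounded faces are strictly convex.
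\item \textsc{Parity}~\cite{vk,kleitman}: In every drawing of $K_{3,3}$ in general position, the total number of crossings between non-adjacent edges is odd.
\item \textsc{Ramsey}~\cite{grs}: For all $h,m,q$ there is an $n$ with the following property. If the $h\times h$ subarrays of an $n\times n$ array are colored with $q$ colors, then in some $m\times m$ subarray they all have the same color. Here a subarray is any choice of rows and columns.
\end{itemize}

Consider a connected simple plane graph with at least three vertices. To \emph{fill} a face with boundary walk $w_1\dots w_\ell$, insert a new cycle $z_1\dots z_\ell$, join each $z_h$ to $w_h$ and $w_{h+1}$, and join all $z_h$ to one more new vertex. The graph stays simple, the face is triangulated, and every new edge has a new endvertex.

\begin{lemma}\label{le:fill}
If the faces left unfilled are bounded by pairwise disjoint induced cycles, then the resulting graph is $3$-connected.
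\end{lemma}
\begin{proof}
Every face is bounded by a cycle, and two face boundaries meet in nothing, in a vertex, or in an edge. This is the standard criterion for $3$-connectivity~\cite{mt}.
\end{proof}

\section{Two Planar Graphs}\label{se:planar}

In this section we redraw a given \Sefe\ $\Gamma$ of $R$ and $B$. We add each exclusive vertex to the other graph as an isolated vertex, and we add a black triangle that encloses $\Gamma$. Now all vertices are common, and every exclusive edge lies in a bounded face of $C$.

Every exclusive edge has two \emph{ends} (half-edges). Let $K$ be a component of $C$. The ends that leave $K$ into a given face of $K$ have a cyclic order in $\Gamma$. We insert three consecutive dummy ends into this order, and call the position of the middle one the \emph{cut}. The plane graph $K^+$ is obtained by inserting into every face of $K$ a cycle with one vertex for each end, in this order. This vertex is the \emph{port} of the end. It is joined by an edge, the \emph{stub}, to the vertex of $K$ at which the end starts. One of the new cycles bounds the outer face of $K^+$; its port at the cut is the \emph{anchor}. The other new cycles bound faces that we call \emph{rooms}.

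\begin{lemma}\label{le:tutte}
Let $\delta>0$. Every correctly oriented drawing of the outer cycle of $K^+$ as a strictly-convex polygon extends to a straight-line plane drawing of $K^+$ in which all rooms are strictly convex and $K$ is within distance $\delta$ of the anchor.
\end{lemma}
\begin{proof}
Fill all faces except the rooms and the outer face. By Lemma~\ref{le:fill}, Tutte's theorem applies. Give weight $\omega$ to the edges of $K$ and to the stub of the anchor, and weight $1$ to all other edges. Putting all inner vertices at the anchor gives an objective value independent of $\omega$. So in the optimal placement each edge of weight $\omega$ has length $O(\omega^{-1/2})$. Take $\omega$ large and delete the filling.
\end{proof}

We work from the outside inwards, and start by applying Lemma~\ref{le:tutte} to the enclosing triangle. Let $f$ be a face of $C$ whose outer boundary belongs to an already drawn component, and let $P$ be the corresponding room. The other components on the boundary of $f$ are its \emph{holes}. The ends on the outer boundary of $f$ are already drawn up to their ports, as stubs. It remains to draw the holes and the rest of the exclusive edges of $f$ inside $P$. This will provide rooms for the inner faces of the holes, in which we recurse.

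The outline is as follows. Step~1 makes $P$ unbounded. Step~2 contracts the holes and assigns coordinates. Step~3 draws each end as an unbounded curve, and Step~4 joins these curves in pairs. Step~5 adds one short segment to each blue end at a hole, and Step~6 expands the holes.

\subsubsection{Step~1: Opening the room.} Let $s$ be a side of $P$ between two dummy ports. A projective transformation that sends the line through $s$ to infinity maps $P\setminus s$ to a convex region with two non-parallel unbounded sides. It preserves segments and convexity in $P\setminus s$, so we may work in the image, which we again call $P$. After an affine map, orientation is preserved, and the directions $(-1,0)$, $(0,-1)$, and $(1,-1)$ lie strictly between those of the unbounded sides.

Thus a ray in one of these three directions that starts in $P$ stays in $P$. Any bounded set lies in the interior of $P$ once it is moved far enough down, or far enough to the left. Both $x$ and $x+y$ increase strictly along the boundary of $P$ in clockwise direction.

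\subsubsection{Step~2: Contractions.} View $\Gamma$ on the sphere. Contract each hole to a vertex, and contract the outer boundary of $f$ and everything outside it to a vertex $u_0$. The red edges of $f$ now form a plane multigraph. Add dummy edges that form a spanning tree $T$ while keeping it plane. To do so, first make the multigraph connected, and then double the edges of a spanning tree. Root $T$ at $u_0$.

For each hole $u$ we define a sequence $\Sigma(u)$. Go around $u$ counter-clockwise, starting after the edge to its parent. Write down each red end, write $\Sigma(v)$ for the edge to a child $v$, and write the symbol $u$ at the cut. Define $\Sigma(u_0)$ in the same way, but start at the cut and write no symbol for $u_0$.

The sequence $\Sigma(u_0)$ lists the red ends in the order of a walk around $T$. As the complement of $T$ is a disk, \emph{the ends of two red edges do not alternate in $\Sigma(u_0)$}. The ends at $u_0$ appear in the clockwise order of their ports. So we can give strictly increasing $x$-coordinates to the entries of $\Sigma(u_0)$ such that each end at $u_0$ gets the $x$-coordinate of its port. We write $x_a$ and $x_u$ for the coordinates of an end $a$ and a hole $u$.

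The \emph{strip} of a hole $u$ is the closed vertical strip spanned by $\Sigma(u)$. The strips of the children of any vertex $u$ are pairwise disjoint. They avoid the coordinates of the ends at $u$ and, if $u$ is a hole, the coordinate $x_u$.

We do the same for the blue edges, with their own tree but with the same cuts. The entries of the blue sequence get arbitrary strictly decreasing $y$-coordinates, and blue strips are horizontal. Each hole $u$ is placed at $o_u=(x_u,y_u)$.

\subsubsection{Step~3: Drawing the ends.} Process the holes bottom-up in $T$. The \emph{red parabola} of $u$ is $y=y_u+M_u(x-x_u)^2$. For each red end $a$ at $u$, let $t_a$ be the point of this parabola with abscissa $x_a$. Draw $a$ as the \emph{chord} $\seg{o_ut_a}$ followed by the downward ray from $t_a$. Choose $M_u>0$ so large that these chords are steep and that, over the strip of each child of $u$, the parabola passes above all holes and curves in that strip. This is possible because the strip avoids $x_u$. For a red end $a$ at $u_0$, let $t_a$ be its port, and draw the downward ray from $t_a$.

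The blue ends at holes are drawn by the same rule, turned clockwise by a right angle. Their parabolas open to the right, their chords are flat, and their rays point to the left.

Now move all holes, the curves of the ends at holes, and the assigned $y$-coordinates down by a common amount. We go so far that the assigned $y$-coordinates are below all ports, that all holes and chords are in the interior of $P$, and that $x+y$ is smaller on them than on any blue port. Finally, draw each blue end $a$ at $u_0$ from its port in direction $(1,-1)$ to the point $t_a$ at height $y_a$, and continue with the leftward ray from $t_a$.

\begin{lemma}\label{le:ends}
The curves of one color lie in $P$ and are pairwise disjoint, except that the ends at a hole $u$ share $o_u$. No curve passes through the point of another hole. The red (blue) chords at $o_u$, read counter-clockwise from the downward (leftward) direction, are in the counter-clockwise order of their ends around $u$, read from the cut.
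\end{lemma}
\begin{proof}
Containment in $P$ follows from Step~1. Everything red that belongs to a hole $u$ or to its descendants lies in the strip of $u$. Apart from their endpoints, the chords of $u$ lie above its parabola, while its rays and its descendants lie below. The strips of the children of any vertex avoid each other and the rays of that vertex. Disjointness follows by induction.

Turning counter-clockwise from the downward direction, we first meet the chords with $x_a>x_u$ and then those with $x_a<x_u$, each group by increasing $x_a$. This is the order of $\Sigma(u)$, read cyclically from the symbol $u$.

The same arguments apply to the blue ends at holes. Along the sequence of blue ends at $u_0$, the value of $x+y$ at the port increases and $y_a$ decreases, so their curves are pairwise disjoint. Their rays avoid the blue strips. Their diagonal segments avoid the holes and the other blue curves, on which $x+y$ is smaller.
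\end{proof}

\subsubsection{Step~4: Joining the ends.} Process the red edges by increasing distance $|x_a-x_{a'}|$ between their ends $a$ and $a'$. Replace the rays from $t_a$ and $t_{a'}$ by segments to the point $((x_a+x_{a'})/2,-N)$, for a large $N$.

Both segments lie in the vertical strip between $x_a$ and $x_{a'}$. Since ends do not alternate, all other red rays in this strip have already been replaced. So the rest of the red drawing in the strip is bounded. It meets the two rays only where the non-vertical chords of $a$ and $a'$ arrive at $t_a$ and $t_{a'}$. As $N$ grows, the two segments converge to the rays on every bounded set. Hence for large $N$ they lie in $P$, avoid the holes, and create no red crossing.

We treat the blue edges in the same way, with bends far to the left. Now each color forms a plane drawing whose vertices are its ports and all the points $o_u$.

\subsubsection{Step~5: Antennas.} Fix a hole $u$, and let $K_u$ be the component it represents. We place the outer cycle of $K_u^+$ on the red parabola of $u$. The anchor goes to $o_u$, and the port of a red end $a$ goes to $t_a$. Every remaining end, blue or dummy, is assigned a steep non-vertical upward direction. By Lemma~\ref{le:ends}, we can choose these directions so that they and the red chords are distinct and appear in the order of the ends around $K_u$. The port of such an end is the second point in which the ray from $o_u$ in its direction meets the parabola. The ports form a correctly oriented strictly-convex polygon $\Pi_u$.

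Let $a_1,\dots,a_\ell$ be the blue ends at $u$, clockwise from the cut, and let $d_1,\dots,d_\ell$ be their directions. For $h=1,\dots,\ell$ in turn, pick a point $q_h$ near $o_u$ in direction $d_h$. Replace the chord $\seg{o_ut_{a_h}}$ by the \emph{antenna} $\seg{o_uq_h}$ followed by $\seg{q_ht_{a_h}}$.

\begin{lemma}\label{le:antenna}
If each $q_h$ is close enough to $o_u$, then the blue drawing remains plane, and the antennas meet red edges only in $o_u$.
\end{lemma}
\begin{proof}
The directions $d_1,\dots,d_\ell$, followed by those of the blue chords of $a_1,\dots,a_\ell$, are in clockwise order and span an angle less than $\pi$. The new path of $a_h$ lies in the wedge at $o_u$ that is swept clockwise from $d_h$ to the chord of $a_h$. The other blue segments that leave $o_u$ at this time are the earlier antennas and the later chords, and these lie outside the wedge.

All other blue segments and all other holes have positive distance from the chord of $a_h$, except for the next segment of the same edge, which meets it only in $t_{a_h}$. The new path converges to the chord as $q_h$ tends to $o_u$, so the first claim follows. For the second claim, no red chord at $o_u$ has direction $d_h$, and all other red segments have positive distance from $o_u$.
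\end{proof}

\subsubsection{Step~6: Expansion.} Apply Lemma~\ref{le:tutte} to each $K_u^+$, with the polygon $\Pi_u$ and a small $\delta$. Replace each red chord by the stub of its end. Replace each antenna by an initial part of the stub of its end, keeping the ratio between its length and the distance to the port. Join the new tip of the antenna to the point $t_a$ of its end $a$. Discard the outer cycle of $K_u^+$ and all unused parts of the stubs leading to it.

\begin{lemma}\label{le:expand}
For small $\delta$, the drawing lies in $P$, and the only crossings are between a red segment and a blue segment that is not an antenna.
\end{lemma}
\begin{proof}
The black edges, red stubs, and antennas of one hole $u$ are parts of a plane drawing of $K_u^+$, so they do not cross. As $\delta\to0$, the component $K_u$ shrinks to $o_u$, and every other segment converges to its position after Step~5. Consider any other two objects that must not cross. In the limit they are disjoint, or they are consecutive segments of one edge that share only their bend. Both conditions are stable under small perturbations. So is containment in the interior of $P$ for the parts that move.
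\end{proof}

The rooms of a hole lie in its inner faces, which contain nothing drawn for $f$. So the recursion can continue, and we obtain the following.

\begin{theorem}\label{th:upper}
If planar graphs $R$ and $B$ have a \Sefe, then they have one in which black edges are straight, red edges have at most three bends, blue edges have at most five bends, and any two edges cross at most sixteen times.
\end{theorem}
\begin{proof}
By Lemmas~\ref{le:tutte} and~\ref{le:expand}, the construction gives a \Sefe\ with straight black edges. Each red end consists of a stub and a segment from Step~4, so a red edge has four segments. Each blue end consists of three segments, so a blue edge has six. The first segment of a blue end is an antenna or a stub outside the room, and it is not crossed. These properties survive a perturbation into general position. Thus a red and a blue edge cross at most $4\cdot4$ times. Finally, delete what was added to $R$ and $B$.
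\end{proof}

\section{A Planar Graph and a Tree}\label{se:tree}

In this section $B$ is a tree. We adapt the previous algorithm so that black edges play the role of the antennas.

Make all vertices common as before, which turns $B$ into a forest, and fix a plane drawing of $R$. The components of $C$ are trees. We regard them as the holes of one face, the whole plane, so $u_0$ has no ends and Step~1 is not needed. Root each component, and put its cut at the root. Embed $B$ so that the black edges have the same rotations as in $R$ and the blue ends at each vertex come last in clockwise order. That is, they come just before the edge to the parent, or just before the cut at a root. The red edges are drawn by Steps~2--4.

\subsubsection{Blue edges.} After the contractions the blue edges form a forest. In Step~2 we take this forest as the blue spanning tree, with one dummy edge from each of its trees to $u_0$. The blue sequence then lists only holes.

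In Step~3, we draw the edge from a hole $u$ to its child $v$ as the flat chord from $o_u$ to the point of the blue parabola of $u$ at height $y_v$, followed by the horizontal segment to $o_v$. The latter segment lies in the strip of $v$, avoids the strips of the children of $v$, and meets the chords of $v$ only in $o_v$. It leaves $o_v$ between the two groups of chords, which is the place of the parent edge in the rotation. So, as in Lemma~\ref{le:ends}, the blue drawing is plane and has the prescribed order at each hole.

\subsubsection{Expansion.} We expand each black tree from its root downwards.

\begin{lemma}\label{le:treeexp}
The holes can be expanded with straight black edges and without new bends, so that the result is a \Sefe.
\end{lemma}
\begin{proof}
We maintain the following for each point $o$ that represents a black subtree. Red segments leave $o$ steeply upwards and blue segments leave $o$ flatly to the right, both in the prescribed order. The black edge to the parent, if there is one, leaves $o$ steeply downwards.

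Keep the root $v$ of the subtree at $o$, and let $w_1,\dots,w_\ell$ be its children in clockwise order. The red segments that belong to the subtree of $w_h$ are consecutive. So are the blue ones, and they precede the blue segments of later children and those of $v$. Choose steep upward directions $d_1,\dots,d_\ell$ in clockwise order. We take $d_h$ in the wedge spanned by the red segments of the subtree of $w_h$, or in the appropriate gap between red segments if it has none.

For $h=1,\dots,\ell$ in turn, move the endpoint of all segments of this subtree from $o$ to a nearby point $q_h$ in direction $d_h$, and draw the black edge $\seg{oq_h}$. The moved red segments and the new edge stay in a wedge that contains no other red or black segment leaving $o$. The moved blue segments and the new edge lie in the wedge from $d_h$ to the last of these blue segments, which contains no other blue or black segment leaving $o$ at this time. As in Lemma~\ref{le:antenna}, both drawings remain plane if $q_h$ is close enough to $o$. The invariant then holds at $q_h$.
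\end{proof}

\begin{theorem}\label{th:tree}
A planar graph $R$ and a tree $B$ have a \Sefe\ in which black edges are straight, red edges have at most three bends, blue edges have at most one bend, and any two edges cross at most eight times.
\end{theorem}
\begin{proof}
In the \Sefe\ of Lemma~\ref{le:treeexp}, each red edge has four segments and each blue edge has two. In general position they cross at most $4\cdot 2$ times.
\end{proof}

\section{Lower Bounds with Fixed Edges}\label{se:lower}

In this section we prove that Theorem~\ref{th:upper} is optimal. Our graphs consist of many copies of a \emph{tile}. A tile is a pair of plane graphs, its \emph{red part} and its \emph{blue part}, whose common graph is a forest with the same rotations in both parts.

In Step~1 we arrange copies of any tile in rows and columns, so that each bounded face of a copy must stretch along its whole row or column. In Step~2 we show that some rows and columns behave like those of a grid. In Step~3 we choose a tile whose edges must then traverse this grid four times. Steps~4 and~5 count crossings and bends.

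\subsubsection{Step~1: Rows and columns.} We use the following recursive construction.

\begin{lemma}\label{le:array}
For every tile and all $n,c\ge2$ there are planar graphs $R$ and $B$ that have a \Sefe\ and satisfy the following. Every \Sefe\ with at most $c$ crossings per edge pair contains pairwise disjoint closed disks $X_1,\dots,X_n$ bounded by red triangles, pairwise disjoint closed disks $Y_1,\dots,Y_n$ bounded by blue triangles, and copies $\tau_{ij}$ of the tile, with two properties.
\begin{itemize}
\item \textsc{Embedding}: The red part of $\tau_{ij}$ lies in the interior of $X_i$, and its blue part lies in the interior of $Y_j$. Each has its given embedding up to reflection.
\item \textsc{Faces}: For a component $S$ of the common forest of the tile, let the \emph{zone} $Z^S_{ij}$ be the component of $X_i\cap Y_j$ that contains the copy of $S$ in $\tau_{ij}$. Every bounded face of the red part of $\tau_{ij}$ meets $Z^S_{ij'}$ for all $S$ and $j'$. Every bounded face of its blue part meets $Z^S_{i'j}$ for all $S$ and $i'$.
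\end{itemize}
The triangles have exclusive vertices, and all black edges belong to copies of the tile.
\end{lemma}
\begin{proof}
We draw $R$ and $B$ in two separate planes. Start with $n+1$ disjoint triangular disks $X_i$ in the first plane and $n+1$ such disks $Y_j$ in the second. Each copy of the tile will have a row $i$ and a column $j$, with its red part drawn in $X_i$ and its blue part drawn in $Y_j$. A \emph{block} consists of one copy for each pair $(i,j)$, with the parts drawn side by side.

The arrangement $\mathcal A_0$ is a single block. The arrangement $\mathcal A_{d+1}$ consists of a new block and of copies of $\mathcal A_d$ \emph{attached} to it. For each $(i,j)$ and each bounded face $\varphi$ of the red part of the tile $(i,j)$ of the new block, we attach one copy of $\mathcal A_d$. The red parts in row $i$ of this copy are shrunk into $\varphi$. All its other parts are put into the free outer space of their own disks. We do the same for the bounded faces of the blue parts, with columns in place of rows.

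Take $\mathcal A_d$ for $d=(9c)^{tn^2}$, where $t$ is the number of components of the common forest of the tile. In each plane, connect the drawing by paths through new exclusive vertices, and fill all faces with new exclusive vertices. This gives $3$-connected graphs $R$ and $B$. Their common graph is a forest with the same rotations in both, so they have a \Sefe~\cite{js}.

Consider a \Sefe\ with at most $c$ crossings per edge pair. By Whitney's theorem, its drawing of $R$ is the image of ours under a homeomorphism of the sphere, and likewise for $B$. At most one $X_i$ and at most one $Y_j$ contain the point at infinity. Discarding one row and one column leaves bounded disks, and \textsc{Embedding} holds for all remaining copies.

The disks $X_i$ and $Y_j$ intersect. Neither contains the other, since each also meets the other disks of the opposite color. So every component of $X_i\cap Y_j$ has a crossing of $\partial X_i$ and $\partial Y_j$ on its boundary. Hence there are at most $9c$ components. Let the \emph{type} of a block be the list of its $tn^2$ zones. There are at most $d$ types.

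We claim that some block $\alpha$ has this property: every arrangement attached to $\alpha$ contains a block of the same type as $\alpha$. If the top block fails, pass to an attached copy of $\mathcal A_{d-1}$ that misses its type, and repeat. Each step excludes one more type, so $d$ failures would leave a block with no possible type. This proves the claim.

Let the $\tau_{ij}$ be the tiles of $\alpha$. A bounded face of the red part of $\tau_{ij}$ contains row $i$ of a block with the same zones as $\alpha$, so it meets all zones of that row. The blue case is symmetric.
\end{proof}

As the proof shows, each zone in $X_i\cap Y_j$ meets both $\partial X_i$ and $\partial Y_j$. By the same count, $X_i\setminus Y_j$ and $Y_j\setminus X_i$ have at most $9c$ components each.

\subsubsection{Step~2: Finding a grid.} The two properties above are inherited by subarrays. We omit the superscript $S$ when it is fixed.

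\begin{lemma}\label{le:grid}
Fix a tile and integers $c$ and $m$. If $n$ in Lemma~\ref{le:array} is large enough, then some $m\times m$ subarray, renumbered in order, has the following properties for every $S$.
\begin{itemize}
\item \textsc{Crossing}: If $i'<i<i''$ and $j'<j<j''$, then every curve in $X_i$ from $Z_{ij'}$ to $Z_{ij''}$ meets every curve in $Y_j$ from $Z_{i'j}$ to $Z_{i''j}$.
\item \textsc{Sides}: For all $i$ and $j$, the zones $Z_{ij'}$ with $j'<j$ lie in one component of $X_i\setminus Y_j$, and so do those with $j'>j$. The same holds with rows and columns exchanged.
\item \textsc{Corners}: If all exclusive edges have at most $c$ bends, then no $X_i$ contains a vertex or bend of any $\partial Y_j$, and vice versa.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $m>9c+1$. Fix $S$, distinct rows $i,i',i''$, and distinct columns $j,j',j''$, in any order. Take a curve $\gamma$ in $X_i$ from $Z_{ij'}$ to $Z_{ij''}$ and a curve $\gamma'$ in $Y_j$ from $Z_{i'j}$ to $Z_{i''j}$, in general position.

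The parity of their number of crossings does not depend on the curves. Indeed, two choices of $\gamma$ can be completed to a closed curve in $X_i$ by curves in $Z_{ij'}$ and $Z_{ij''}$, and these avoid $Y_j$. Both endpoints of $\gamma'$ lie outside $X_i$, so $\gamma'$ crosses this closed curve an even number of times. The argument for $\gamma'$ is symmetric.

Thus every $3\times3$ subarray defines nine parities $\varepsilon_{ab}$, where $i$ is its $a$-th row and $j$ is its $b$-th column. We claim that
\begin{equation}\label{eq:odd}
\sum_{a,b}\varepsilon_{ab}\equiv1\pmod 2 .
\end{equation}
Draw $K_{3,3}$ with one vertex in each of the three disks $X_i$ and one in each of the three disks $Y_j$. The edge $ij$ consists of a curve $\alpha_{ij}$ in $X_i$, running to a point of $Z_{ij}$, followed by a curve $\beta_{ij}$ in $Y_j$. The crossings between non-adjacent edges are exactly those between $\alpha_{ij'}$ and $\beta_{i'j}$ with $i'\ne i$ and $j'\ne j$. For fixed $(i,j)$, the two curves $\alpha_{ij'}$ form a curve $\gamma$ as above, and the two curves $\beta_{i'j}$ form a curve $\gamma'$. So the parity theorem gives~\eqref{eq:odd}.

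Color each $3\times3$ subarray by recording the following data, for every $S$ and for each of its nine positions $(i,j)$:
\begin{enumerate}
\item the parity at this position;
\item whether the other two zones of row $i$ lie in the same component of $X_i\setminus Y_j$, and the corresponding fact for column $j$;
\item whether $X_i$ contains a vertex or bend of $\partial Y_j$, and vice versa.
\end{enumerate}
The number of colors depends only on the tile. Ramsey's theorem gives an $m\times m$ subarray on which the color is constant.

Fix three of its rows, let $i$ be the $a$-th of them, and take $j=1$. A curve from $Z_{i2}$ to $Z_{i4}$ can be composed of one from $Z_{i2}$ to $Z_{i3}$ and one from $Z_{i3}$ to $Z_{i4}$. All three have parity $\varepsilon_{a1}$, so $\varepsilon_{a1}\equiv2\varepsilon_{a1}\equiv0$. In the same way $\varepsilon_{a3}$, $\varepsilon_{1b}$, and $\varepsilon_{3b}$ vanish. By~\eqref{eq:odd}, $\varepsilon_{22}\equiv1$, which proves \textsc{Crossing}.

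Suppose that the row question in item~2 has a negative answer at a position in the third column. Then, for some $i$, the zones $Z_{i1},\dots,Z_{i,m-1}$ lie in pairwise different components of $X_i\setminus Y_m$. This contradicts $m-1>9c$. The first column and the first and third rows are treated alike, which proves \textsc{Sides}.

Finally, a positive answer in item~3 would give one triangle a vertex or bend in $m-2$ disjoint disks. With at most $c$ bends per edge it has at most $3(c+1)<m-2$ such points. This proves \textsc{Corners}.
\end{proof}

Let $1<i,j<m$. By \textsc{Crossing}, the two components in \textsc{Sides} are different. The components of $X_i\cap\partial Y_j$ are disjoint crosscuts of the disk $X_i$, and the pieces into which they cut it are adjacent like the nodes of a tree. Hence one of these crosscuts separates all zones $Z_{ij'}$ with $j'<j$ from all zones $Z_{ij'}$ with $j'>j$. We call it a \emph{separator} of $X_i$ at column $j$. When \textsc{Corners} applies, it is a straight segment. Separators of $Y_j$ are defined symmetrically.

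\subsubsection{Step~3: The tile.} The common forest of our tile is a single tree $S$. Its root $\rho$ has $70$ children, and each of them has one child, a leaf. The children of $\rho$ are split into $14$ \emph{groups} of five consecutive vertices, and the groups are split into seven \emph{pairs} of consecutive groups. A group $v_1,\dots,v_5$, listed clockwise, has
\[
\text{red edges } v_1v_3,\ v_2v_3,\ v_4v_5\qquad\text{and}\qquad\text{blue edges } v_1v_2,\ v_3v_4,\ v_3v_5 .
\]
In the clockwise first group of a pair, the clockwise order at each $v_h$ is: the edge to $\rho$, the red edges, the edge to the leaf, the blue edges. In the second group it is: the edge to $\rho$, the blue edges, the edge to the leaf, the red edges. No two edges of one color alternate around $S$, so both parts have plane embeddings with these orders.

Apply Lemmas~\ref{le:array} and~\ref{le:grid} to this tile, and let $1<i,j<m$. A red edge of $\tau_{ij}$ starts and ends in $Z_{ij}$. We call it \emph{good} if in between it visits $Z_{im},Z_{i1},Z_{im}$ in this order, or $Z_{i1},Z_{im},Z_{i1}$ in this order. Its \emph{direction} is $m$ in the first case and $1$ in the second; if both apply, choose either. Good blue edges are defined in the same way with $Z_{1j}$ and $Z_{mj}$.

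\begin{lemma}\label{le:good}
At most two groups of $\tau_{ij}$ contain a red edge that is not good. The same holds for blue edges.
\end{lemma}
\begin{proof}
Put $U=Z_{im}$ and $W=Z_{i1}$. A red edge $e$ forms a triangle with two black edges at $\rho$. The inside of this triangle meets $U$ by \textsc{Faces}, while $U$ also reaches $\partial X_i$. So $U$ meets the triangle. The black edges lie in $Z_{ij}$, so $U$ meets $e$. Likewise, $W$ meets $e$. Consequently, if $e$ is not good, then one of its first and last points in $U\cup W$ lies in $U$ and the other lies in $W$.

Suppose that three groups contain such an edge. Follow each of the three triangles from $\rho$ in both directions, up to the first point of $U\cup W$. This gives six arcs that are disjoint apart from $\rho$. The two arcs of a group are consecutive around $\rho$ and end in different sets. So the target changes at least three times, and hence at least four times, as we go around $\rho$. Thus four of the arcs end in $U,W,U,W$, in this cyclic order.

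The two arcs to $U$, together with a path in $U$, form a simple closed curve that separates the endpoints of the two arcs to $W$. But $W$ is connected and avoids this curve, a contradiction.
\end{proof}

\subsubsection{Step~4: Crossings.} Four traversals in each color give sixteen crossings.

\begin{lemma}\label{le:sixteen}
There are planar graphs that have a \Sefe, such that in each of their \Sefe s two edges cross at least sixteen times.
\end{lemma}
\begin{proof}
Use the graphs above with $c=15$ and $m$ large, and suppose that some \Sefe\ has at most fifteen crossings per edge pair. In each $\tau_{ij}$ with $1<i,j<m$, choose a good red edge and a good blue edge. Color $(i,j)$ by their two directions. By Ramsey's theorem, there are rows $i\ne i'$ and columns $j\ne j'$ whose four positions have the same color. Name them so that $j'$ lies between $j$ and the red direction, and $i$ lies between $i'$ and the blue direction.

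Let $e$ be the chosen red edge of $\tau_{ij}$. Its three visits split it into four curves in $X_i$, each of which joins two zones on opposite sides of column $j'$. Similarly, the chosen blue edge $e'$ of $\tau_{i'j'}$ splits into four curves in $Y_{j'}$, each of which joins two zones on opposite sides of row $i$. By \textsc{Crossing}, each part of $e$ meets each part of $e'$. The endpoints of the parts of $e$ lie outside $Y_{j'}$, and those of the parts of $e'$ lie outside $X_i$. So the sixteen meeting points are distinct crossings, a contradiction.
\end{proof}

\subsubsection{Step~5: Bends.} Four traversals require three bends. The rotations in the tile force two more bends on some edge.

\begin{lemma}\label{le:bends}
For every $k\ge1$ there are planar graphs that have a \Sefe, such that each of their \Sefe s with at most $k$ bends per exclusive edge has a red edge and a blue edge with at least three bends each. For $k=4$, these graphs have no such \Sefe.
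\end{lemma}
\begin{proof}
Two edges with at most $k$ bends cross at most $c=(k+1)^2$ times. Use the graphs above with this $c$ and with $m=5$, and consider $\tau_{33}$. Let $L^-$ and $L^+$ be separators of $X_3$ at columns $2$ and $4$. They are straight parts of blue edges. A good red edge crosses $L^+$ at least four times if its direction is $5$, and it crosses $L^-$ at least four times otherwise. So at least four of its segments meet $L^-\cup L^+$. Symmetrically, at least four segments of a good blue edge meet $\partial X_2\cup\partial X_4$. With Lemma~\ref{le:good}, this proves the first claim.

Now let $k=4$, so that every exclusive edge has at most five segments. Call a first or last segment of a red edge \emph{long} if it meets $L^-\cup L^+$. Call a first or last segment of a blue edge \emph{long} if it leaves $X_3$. Every good edge has a long segment at one of its endvertices.

In a group whose six edges are good, some vertex has long segments of both colors. Indeed, if $v_3$ has no long red segment, then both $v_1$ and $v_2$ have one, and the edge $v_1v_2$ gives one of them a long blue segment. If $v_3$ has no long blue segment, the same argument applies to $v_4$ and $v_5$.

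By Lemma~\ref{le:good}, at least three of the seven pairs have only good edges. Choose such a vertex in each of the six groups of three such pairs. Call these vertices $w_1,\dots,w_6$, in their order around $S$, with $w_1,w_2$ in one pair. Let $b_h$ be a long blue segment at $w_h$. Let $r_h$ be a long red segment at $w_h$, cut off at its first point on $L^-\cup L^+$.

The crosscuts $L^-$ and $L^+$ divide $X_3$ into three disks; let $Q$ be the one containing $S$. The tree $S$ and the disjoint segments $r_1,\dots,r_6$ divide $Q$ into six regions. At most two arcs of $\partial X_3$ lie on $\partial Q$, and each of them borders only one region. So for one of the three pairs, say the first, the region $\Phi$ between $r_1$ and $r_2$ is bounded only by $r_1$, $r_2$, a part of $S$, and a part of $L^-$ or $L^+$.

The red and blue parts of $\tau_{33}$ are either both reflected or both not reflected, since they share the rotation at $\rho$. So, by the choice of the rotations, a walk around $S$ meets $r_1,b_1,b_2,r_2$ in this order. In particular, $b_1$ and $b_2$ both start into $\Phi$.

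The segment $b_1$ leaves $X_3$, so it must leave $\Phi$. It cannot cross $S$ or $L^-\cup L^+$, which are parts of $B$. It cannot cross $r_1$, which is a segment with the same endpoint. Hence it first leaves $\Phi$ through $r_2$. Likewise, $b_2$ first leaves $\Phi$ through $r_1$. These two arcs in $\Phi$ have alternating endpoints on its boundary, so they cross. This contradicts the planarity of the drawing of $B$.
\end{proof}

We can now state the main result of the paper.

\begin{theorem}\label{th:main}
For non-negative integers $r$, $b$, and $c$, the following are equivalent.
\begin{enumerate}
\item Any two planar graphs that have a \Sefe\ also have one with at most $r$ bends per red edge, at most $b$ bends per blue edge, and at most $c$ crossings per edge pair.
\item $\min\{r,b\}\ge3$, $\max\{r,b\}\ge5$, and $c\ge16$.
\end{enumerate}
This holds both when black edges must be straight and when they may bend arbitrarily.
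\end{theorem}
\begin{proof}
Theorem~\ref{th:upper}, with the colors exchanged if necessary, shows that the conditions suffice, with straight black edges. Lemmas~\ref{le:sixteen} and~\ref{le:bends} show that they are necessary, with no assumption on the black edges.
\end{proof}

\section{A Lower Bound without Fixed Edges}\label{se:free}

In this section we use a different tile. Its red part is a triangulation $G$ with seven vertices, and hence nine bounded faces. Its blue part consists of the same seven vertices and no edges. The graphs from Lemma~\ref{le:array} then have no common edge, so each of their simultaneous embeddings is a \Sefe.

Suppose that they have a simultaneous embedding with at most one bend per edge. Apply Lemmas~\ref{le:array} and~\ref{le:grid} with $c=4$ and $m=5$, and consider the copy of $G$ in $\tau_{33}$. Its vertices may lie in different zones, and the next lemma deals with this.

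\begin{lemma}\label{le:caps}
There are two straight crosscuts that cut off disjoint parts of $X_3$, such that each part contains no vertex of $G$ and meets every bounded face of $G$.
\end{lemma}
\begin{proof}
For each vertex $v$ of $G$, take separators $L_v^-$ and $L_v^+$ of $X_3$ at columns $2$ and $4$, with respect to the zones $Z^v_{3j}$. Let $H_v^-$ be the side of $L_v^-$ that contains $Z^v_{31}$, and let $H_v^+$ be the side of $L_v^+$ that contains $Z^v_{35}$. We call these fourteen sets \emph{caps}. By \textsc{Faces}, each cap meets every bounded face of $G$.

The caps $H_v^-$ and $H_v^+$ are bounded by disjoint crosscuts. Neither contains the other, and neither contains $v$. Hence they are disjoint.

We claim that an inclusion-minimal cap $H$ contains no vertex of $G$. By symmetry, assume that its crosscut lies on $\partial Y_4$, and suppose that $H$ contains a vertex $w$. By \textsc{Sides}, $w$ and $Z^w_{31}$ lie in one component of $X_3\setminus Y_4$, so $Z^w_{31}\subseteq H$. The crosscut $L_w^-$ separates them and avoids $\partial Y_4$, so it lies in $H$. Then one of its sides is a proper subset of $H$. That side either equals $H_w^-$ or contains $H_w^+$, which contradicts minimality.

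Now fix any $v$, and take a minimal cap inside $H_v^-$ and a minimal cap inside $H_v^+$.
\end{proof}

The remaining count is the one that shows that $G$, with a new vertex in each face, is not Hamiltonian.

\begin{theorem}\label{th:free}
There are two planar graphs without common edges such that every simultaneous embedding of them has an edge with at least two bends.
\end{theorem}
\begin{proof}
Continue with the assumption above. Let $Q$ be the part of $X_3$ between the two crosscuts of Lemma~\ref{le:caps}. It contains all vertices of $G$. A segment in $X_3$ that starts in $Q$ and enters one of the two cut-off parts cannot leave that part again. So an edge of $G$ that enters such a part has its only bend there. Hence no edge of $G$ meets both crosscuts.

Each of the nine bounded faces of $G$ contains a curve that runs through $Q$ from one crosscut to the other. These curves are disjoint, and there are eight regions of $Q$ between consecutive ones. One of these regions contains no vertex of $G$. The edges of $G$ meet this region only in disjoint arcs, each with both endpoints on the same crosscut. Such arcs do not separate the two curves that bound the region. So these two curves lie in the same face of $G$, a contradiction.
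\end{proof}

\section{Conclusions}\label{se:concl}

We determined all constant bounds on bends and crossings that can be guaranteed in a \Sefe\ of two planar graphs. Together with~\cite{dl,kammer}, Theorem~\ref{th:free} also shows that the exact number of bends without fixed edges is two.

Our lower bounds need cycles in both graphs, and we do not know whether Theorem~\ref{th:tree} is optimal. For graphs without common edges, two bends give at most nine crossings per edge pair, and the exact number remains to be found. The graphs in our lower bounds are very large, and small examples would be of interest. Finally, our algorithms give no useful bound on the size of the coordinates, so the question from~\cite{fhk} about drawings in polynomial area is still open.

\end{document}
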